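\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,indentfirst,amssymb}
\usepackage{algorithm, algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Asymptotically Optimal Approximation Algorithm for Minimum $k$-Connected $m$-Fold Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A virtual backbone of a wireless sensor network that must survive node failures is commonly modeled as a $(k,m)$-CDS: a node set which induces a $k$-connected subgraph and contains at least $m$ neighbors of every other node. For general $k$ and $m\geq k$, the best performance ratio known for the minimum $(k,m)$-CDS problem has been $O(k\ln\Delta)$, where $\Delta$ is the maximum degree. This paper gives a deterministic polynomial time algorithm with ratio $\ln\Delta+25$ for all $m\geq k$, even when $k$ and $m$ are part of the input. Unless $P=NP$, the coefficient of $\ln\Delta$ is optimal for every fixed pair $m\geq k$. The condition on $m$ cannot be dropped: for fixed $1\leq m\leq k-3$, the problem is NP-hard to approximate within $2^{(\log n)^{1-\varepsilon}}$. For unit disk graphs and fixed $m\geq k$, the ratio $2k-1+\varepsilon$ is replaced by $4+\varepsilon$.
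\end{abstract}

\section{Introduction}

The sensors of a wireless sensor network run on small batteries and share one channel, so it pays to let only a few of them relay messages. These relays form a {\em virtual backbone} \cite{Das}. Every other sensor should be able to reach a relay directly, and the relays should be able to reach each other. In the language of graphs, the backbone is a {\em connected dominating set} (CDS).

Since sensors fail, Dai and Wu \cite{Dai} asked for backbones with redundancy. Given a graph $G=(V,E)$ and positive integers $k$ and $m$, a set $C\subseteq V$ is a {\em $k$-connected $m$-fold dominating set}, or {\em $(k,m)$-CDS}, if the induced subgraph $G[C]$ is $k$-connected and each node outside $C$ is adjacent to at least $m$ nodes of $C$. The minimum $(k,m)$-CDS problem asks for such a set of the smallest size, which is denoted by $opt$. Throughout, $n=|V|$ and $\Delta$ is the maximum degree of $G$.

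\subsection{Related Works}

Guha and Khuller \cite{Guha} obtained ratio $\ln\Delta+O(1)$ for the minimum CDS problem and showed that the problem is as hard to approximate as set cover. Ruan {\it et al.} \cite{Ruan} lowered the ratio to $\ln\Delta+2$, and Zhou {\it et al.} \cite{Zhou} extended their result to $(1,m)$-CDS. For $k=2,3$ and $m\geq k$, greedy algorithms based on decompositions of $1$-connected and $2$-connected graphs achieve $\ln\Delta+O(\ln\ln\Delta)$ \cite{Shi,Zhou3}.

The first guarantee for arbitrary $k\leq m$ in a general graph is due to Zhang, Zhou, Huang and Du \cite{ZZHD}. Their ratio is $(2k-1)\alpha_0$, where $\alpha_0=2+\ln(\Delta+m-2)$ is the ratio for $(1,m)$-CDS, and they left the coefficient of $\ln\Delta$ as an open problem. Nutov later treated node weights, first with ratio $O(k^2\ln n)$ \cite{Nutov1} and then with ratio $O(k\ln n)$ \cite{Nutov2}. We know of no previous ratio for general graphs whose dependence on $k$ is better than linear, even for unit weights.

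For unit disk graphs, ratios depending only on $k$ are known for the weighted problem \cite{Fukunaga,Shi1,Nutov1,Nutov2}. For unit weights, the bounds in \cite{ZZHD} and \cite{Nutov2} both grow with $k$. Table \ref{tab1} collects the results closest to ours.

\renewcommand{\arraystretch}{1.3}
\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
graph & $(k,m)$ & ratio & reference\\
\hline
general & $(1,m)$ & $2+\ln(\Delta+m-2)$ & \cite{Zhou}\\
\hline
general & $(2,m)$, $(3,m)$ & $\ln\Delta+O(\ln\ln\Delta)$ & \cite{Shi,Zhou3}\\
\hline
general & $(k,m)$ & $(2k-1)(2+\ln(\Delta+m-2))$ & \cite{ZZHD}\\
\hline
general & $(k,m)$ & $O(k\ln n)$, also with weights & \cite{Nutov2}\\
\hline
general & $(k,m)$ & $\ln\Delta+25$ & Theorem \ref{thm-main}\\
\hline
unit disk & $(k,m)$ fixed & $2k-1+\varepsilon$ & \cite{ZZHD}\\
\hline
unit disk & $(k,m)$ & $\min\{\frac{m}{m-k+1},\sqrt k\}\cdot O(\ln^2k)$ & \cite{Nutov2}\\
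\hline
unit disk & $(k,m)$ fixed & $4+\varepsilon$ & Theorem \ref{thm-udg}\\
\hline
\end{tabular}
\vskip 0.2cm\caption{Performance ratios for minimum $(k,m)$-CDS with $m\geq k$.}\label{tab1}
\end{table}

\subsection{Our Contribution}

We give an algorithm with ratio $\ln\Delta+25$ for all $m\geq k$ (Theorem \ref{thm-main}). Neither the ratio nor the exponent of the running time depends on $k$ or $m$. This settles the question of \cite{ZZHD}, because no coefficient smaller than $1$ is possible for any fixed pair $m\geq k$ unless $P=NP$ (Theorem \ref{thm-lb1}). It also removes the term $O(\ln\ln\Delta)$ for $k=2,3$. No comparable result can hold for all pairs $(k,m)$: we show that when $m\leq k-3$, even a polylogarithmic ratio would imply $P=NP$ (Theorem \ref{thm-lb2}). For unit disk graphs we obtain ratio $4+\varepsilon$ (Theorem \ref{thm-udg}).

The algorithm of \cite{ZZHD} raises the connectivity one unit at a time and pays for each unit separately. Ours works by deletion. It fixes an $m$-fold dominating set $T$ whose induced subgraph has minimum degree at least $k$, and then removes nodes outside $T$ for as long as the graph stays $k$-connected. We prove that at most $3|T|$ nodes outside $T$ survive, whatever $k$ is. Moreover, $|T|$ may be replaced by the weight of a {\em fractional} $k$-fold dominating set supported on $T$. When $T$ is sampled from a linear program, this weight is $O(opt)$, although $|T|$ may be about $opt\cdot\ln\Delta$. Connectivity therefore adds only a constant to the ratio.

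The bound $3|T|$ is in the spirit of the theorem of Duchet and Meyniel \cite{Duchet} that a dominating set can be made connected at the cost of tripling its size. Its proof adapts to nodes the idea behind Mader's theorem on critical edges \cite{Mader}, which is to charge a critical object to the smaller side of its cut. It also uses an uncrossing lemma of Jord\'an \cite{Jordan}. Securing degree $k$ before connectivity is a familiar step for spanning subgraph problems, used most recently by Belgi and Nutov \cite{Belgi}, and Mader's theorem was applied to $(k,m)$-CDS by Nutov \cite{Nutov1}. The rounding tools are standard: sampling followed by alteration, a covering inequality of the kind used by Wolsey \cite{Wolsey}, and conditional expectations \cite{Raghavan}.

Section \ref{Pre} contains definitions and basic lemmas. The algorithm is developed in Section \ref{algo}, and the lower bounds are proved in Section \ref{hard}. Section \ref{con} lists what remains open.

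\section{Preliminary Results}\label{Pre}

Graphs are simple. A graph is {\em $k$-connected} if it has more than $k$ nodes and stays connected after the removal of any set of fewer than $k$ nodes. Such a graph has minimum degree at least $k$. We write $N_H(v)$ for the set of neighbors of $v$ in a graph $H$, and $N_H(A)$ for the set of nodes outside $A$ that have a neighbor in $A$. For a function $x$ on nodes, $x(A)=\sum_{u\in A}x_u$. In Sections \ref{Pre} and \ref{algo} we assume $m\geq k$.

Adding a node with at least $k$ neighbors to a $k$-connected graph keeps it $k$-connected \cite{Bondy}. This gives the following well known fact.

\begin{lemma}\label{lem-super}
Every superset of a $(k,m)$-CDS is a $(k,m)$-CDS.
\end{lemma}

So a solution exists if and only if $G$ is $k$-connected, which we assume from now on. If $m>\Delta$, then $V$ is the only solution, so we also assume $m\leq\Delta$.

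\begin{definition}[base]
A set $T\subseteq V$ is a {\em base} if every node of $T$ has at least $k$ neighbors in $T$ and every node of $V\setminus T$ has at least $m$ neighbors in $T$.
\end{definition}

Every $(k,m)$-CDS is a base. For $R\subseteq V$, define the {\em deficiency} of a node $v$ by
$$
d_v(R)=\left\{\begin{array}{ll}\max\{0,\,k-|N_G(v)\cap R|\}, & v\in R,\\ \max\{0,\,m-|N_G(v)\cap R|\}, & v\notin R,\end{array}\right.
$$
and let $D(R)=\sum_{v\in V}d_v(R)$. Then $R$ is a base if and only if $D(R)=0$. Because $m\geq k$, no deficiency increases when $R$ grows.

\begin{lemma}\label{lem-repair}
Any $R\subseteq V$ can be extended to a base in polynomial time by adding at most $D(R)$ nodes.
\end{lemma}
\begin{proof}
Suppose $d_v(R)>0$. If $v$ has a neighbor outside $R$, add that neighbor. Otherwise $v$ has at least $k$ neighbors in $R$, so $v\notin R$, and we add $v$. Either step lowers $D(R)$ by at least one.
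\end{proof}

\begin{definition}[small fragment]
Let $H$ be a $k$-connected graph with $h$ nodes. A nonempty set $A\subseteq V(H)$ is a {\em small fragment} if $|N_H(A)|=k$ and $|A|\leq (h-k)/2$.
\end{definition}

Part (ii) of the next lemma is due to Jord\'an \cite{Jordan}. We include the short proof.

\begin{lemma}\label{lem-frag}
Let $H$ be a $k$-connected graph with $h$ nodes.

(i) If $1\leq|A|\leq h-k$, then $|N_H(A)|\geq k$.

(ii) If two small fragments intersect, then their intersection is a small fragment.

(iii) If $h\geq k+2$ and $H-s$ is not $k$-connected, then $s\in N_H(A)$ for some small fragment $A$.
\end{lemma}
\begin{proof}
(i) Either $N_H(A)$ separates $A$ from another node, or $|N_H(A)|=h-|A|\geq k$.

(ii) Let $A,A'$ be the two fragments. By the submodularity of $|N_H(\cdot)|$,
$$
2k=|N_H(A)|+|N_H(A')|\geq|N_H(A\cap A')|+|N_H(A\cup A')|.
$$
Since $|A\cup A'|\leq h-k$, both terms on the right are at least $k$ by (i). So both equal $k$.

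(iii) The graph $H-s$ has more than $k$ nodes, so it is disconnected by the removal of at most $k-1$ nodes. Together with $s$, these form a separator $X$ of $H$, and necessarily $|X|=k$. A smallest component $A$ of $H-X$ has at most $(h-k)/2$ nodes, and $N_H(A)=X$ by (i).
\end{proof}

\section{Algorithm and Its Analysis}\label{algo}

\subsection{Outline of the Algorithm}

The basic operation is {\em pruning}. Given a base $T$ and a $(k,m)$-CDS $Z$, the procedure $\mathrm{Prune}(T,Z)$ starts from $C=T\cup Z$, which is a $(k,m)$-CDS by Lemma \ref{lem-super}. While there is a node $s\in C\setminus T$ such that $G[C]-s$ is $k$-connected, it deletes $s$ from $C$. This takes polynomial time. The final set contains $T$, so it is still a $(k,m)$-CDS.

The algorithm has two rounds, each of which finds a base and prunes. The first round prunes $V$ and produces a solution $Z$ of size $O(\ln\Delta)\cdot opt$. The second round chooses a new base, which supports a light fractional domination of almost all of its own nodes and of almost all of $Z$. Pruning $Z$ then leaves only $O(opt)$ nodes outside this base.

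\subsection{How Many Nodes Survive Pruning}

\begin{lemma}\label{lem-key}
Let $H$ be a $k$-connected graph whose node set is partitioned into $T$ and $S$. Suppose that every node of $H$ has at least $k$ neighbors in $T$, and that $H-s$ is not $k$-connected for any $s\in S$. Let $y:V(H)\to[0,1]$ be zero on $S$, and let $b$ be the number of nodes $v$ with $y(N_H(v))<k$. Then
$$
|S|\leq 3y(T)+b.
$$
\end{lemma}
\begin{proof}
Write $N$ for $N_H$. We may assume $S\neq\emptyset$. As $|T|\geq k+1$, the graph $H$ has at least $k+2$ nodes. By Lemma \ref{lem-frag} (iii), for each $s\in S$ we can choose a small fragment $A(s)$ with $s\in N(A(s))$, and we choose one of minimum size. Let $A_1,\ldots,A_r$ be the distinct sets chosen, numbered so that $|A_1|\geq\cdots\geq|A_r|$, and let $S_i=\{s\in S:A(s)=A_i\}$. We establish three properties.

$(P_1)$ {\em If $v\in A_i$ has a neighbor $s\in S_i$, then every small fragment $A$ containing $v$ contains $A_i$.} Indeed, $A\cap A_i$ is a small fragment by Lemma \ref{lem-frag} (ii). It contains $v$ but not $s$, so $s\in N(A\cap A_i)$. The minimality of $A_i=A(s)$ gives $A\cap A_i=A_i$.

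$(P_2)$ {\em At least $|S_i|$ nodes of $A_i$ have a neighbor in $S_i$.} Let $P$ be the set of these nodes, and let $X=P\cup(N(A_i)\setminus S_i)$, so that $|X|=|P|+k-|S_i|$. It suffices to show $|X|\geq k$. If $P\neq A_i$, then $X$ contains $N(A_i\setminus P)$, and Lemma \ref{lem-frag} (i) applies. If $P=A_i$, then $X$ contains all neighbors in $T$ of any node of $A_i$, and there are at least $k$ of them.

By $(P_2)$, we can choose $W_i\subseteq A_i$ with $|W_i|=|S_i|$ such that every node of $W_i$ has a neighbor in $S_i$.

$(P_3)$ {\em If $j<i$, then $W_j\cap A_i=\emptyset$.} Otherwise $A_j\subseteq A_i$ by $(P_1)$, which is impossible since $A_j\neq A_i$ and $|A_j|\geq|A_i|$.

In particular, the sets $W_i$ are pairwise disjoint, and their union has $|S|$ nodes. Let $W$ be the set of nodes $w$ in this union with $y(N(w))\geq k$. Then $|S|\leq|W|+b$. We shall prove
\begin{equation}\label{eq-charge}
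\sum_{w\in W}(1-y_w)\leq 2y(T).
\end{equation}
Adding $y(W)\leq y(T)$ to \eqref{eq-charge} gives $|W|\leq3y(T)$, and hence the lemma.

Place $2y_u$ units of credit on each node $u$. For $i=1,\ldots,r$ in this order, let each node $w\in W\cap W_i$ in turn withdraw a total of $1-y_w$ units from its neighbors in $A_i$. To prove \eqref{eq-charge}, it is enough to show that the credit is always available. Put
$$
\sigma_i=\sum_{u\in N(A_i)}(1-y_u)=k-y(N(A_i)).
$$
Since $S_i\subseteq N(A_i)$ and $y$ is zero on $S_i$, we have $|W_i|=|S_i|\leq\sigma_i$.

Consider the turn of $w\in W\cap W_i$. All neighbors of $w$ lie in $A_i\cup N(A_i)$, so
$$
y(N(w)\cap A_i)\geq k-y(N(A_i))=\sigma_i.
$$
Thus the neighbors of $w$ in $A_i$ initially hold at least $2\sigma_i$ units. Suppose a node $w'\in W_j$ with $j<i$ has taken credit from a node of $A_i$. Then $w'$ is adjacent to that node, and $w'\notin A_i$ by $(P_3)$, so $w'\in N(A_i)$. Each such node has taken at most $1-y_{w'}$ units, so together they have taken at most $\sigma_i$. The other nodes of $W_i$ have taken at most $|W_i|-1\leq\sigma_i-1$ units. At least one unit is therefore left for $w$.
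\end{proof}

If $T$ is a base and $C=\mathrm{Prune}(T,Z)$, then $H=G[C]$ and $S=C\setminus T$ satisfy the hypotheses of Lemma \ref{lem-key}. Taking $y=1$ on $T$ makes $b=0$ and gives the following.

\begin{corollary}\label{cor-four}
For every base $T$, the set $\mathrm{Prune}(T,V)$ is a $(k,m)$-CDS with at most $4|T|$ nodes.
\end{corollary}

The constant $3$ in Lemma \ref{lem-key} cannot be replaced by a constant below $2$. To see this, let $T$ consist of $p$ cliques of size $k+1$ in a row. Between two consecutive cliques insert $k$ disjoint edges, joining one end of each edge to all of the first clique and the other end to all of the second. Each of the $2k(p-1)$ inserted nodes is needed for $k$-connectivity, while $|T|=(k+1)p$.

\subsection{Finding a Base}

\subsubsection{A Linear Program}

Let $x$ be an optimal solution of the following program, and let $\tau=x(V)$.
\begin{align}
\min\quad & x(V)\nonumber\\
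\mbox{s.t.}\quad & x(N_G(v))+(m-k)x_v\geq m, && v\in V,\label{lp1}\\
& \sum_{u\in N_G(v)}\min\{x_u,1-x_v\}\geq m(1-x_v), && v\in V,\label{lp2}\\
& 0\leq x_v\leq1, && v\in V.\nonumber
\end{align}
It becomes a linear program of polynomial size when each minimum is replaced by a new variable bounded above by its two arguments. The incidence vector of any base is feasible, so $\tau\leq opt$. Constraint \eqref{lp1} implies $x(N_G(v))\geq k$. Summing \eqref{lp1} over all $v$ gives
\begin{equation}\label{eq-mn}
mn\leq(\Delta+m-k)\tau\leq2\Delta\tau.
\end{equation}

\begin{lemma}\label{lem-drift}
For all $R\subseteq V$ and $v\in V$,
$$
\sum_{u\notin R}x_u\big(d_v(R)-d_v(R\cup\{u\})\big)\geq d_v(R).
$$
\end{lemma}
\begin{proof}
No term is negative, so assume $d=d_v(R)>0$. Let $j=|N_G(v)\cap R|$. Adding a neighbor of $v$ lowers $d_v$ by one. Hence the neighbors contribute $q=x(N_G(v)\setminus R)\geq x(N_G(v))-j$ to the sum.

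If $v\in R$, then $q\geq k-j=d$. If $v\notin R$ and $j\leq k$, then adding $v$ lowers $d_v$ by $m-k$, and $q+(m-k)x_v\geq m-j=d$ by \eqref{lp1}. If $v\notin R$ and $j>k$, then adding $v$ lowers $d_v$ by $d$. In this case \eqref{lp2} gives $q+j(1-x_v)\geq m(1-x_v)$, that is, $q+dx_v\geq d$.
\end{proof}

\subsubsection{Sampling}

Let $\lambda=\lfloor\ln\Delta\rfloor+3$. Form a random set $R$ by including each node $u$ independently with probability $p_u=\min\{1,\lambda x_u\}$. To each outcome $R$ we attach the weights
$$
y_u=\left\{\begin{array}{ll}
\min\{1,3x_u\}, & x_u\geq1/\lambda\ \mbox{(such a node is always in $R$)},\\
3/\lambda, & x_u<1/\lambda\ \mbox{and}\ u\in R,\\
0, & u\notin R,
\end{array}\right.
$$
and the set $B=\{v\in V:y(N_G(v))<k\}$. Since $\lambda\geq3$, we have $0\leq y_u\leq1$ and $\E[y_u]=\min\{1,3x_u\}$. Consequently,
\begin{equation}\label{eq-size}
\E|R|\leq\lambda\tau\qquad\mbox{and}\qquad\E[y(V)]\leq3\tau.
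\end{equation}

\begin{lemma}\label{lem-def}
$\E[D(R)]\leq\tau/3$.
\end{lemma}
\begin{proof}
For $t\geq0$, let $R_t$ contain each node $u$ independently with probability $1-e^{-tx_u}$. Fix $v$ and let $f(t)=\E[d_v(R_t)]$. This expectation is multilinear in the inclusion probabilities, and the probability for $u$ has derivative $x_u\Pr[u\notin R_t]$. So, by Lemma \ref{lem-drift},
$$
f'(t)=-\E\Big[\sum_{u\notin R_t}x_u\big(d_v(R_t)-d_v(R_t\cup\{u\})\big)\Big]\leq-f(t).
$$
As $f(0)=m$, it follows that $f(\lambda)\leq me^{-\lambda}$. Since $p_u\geq1-e^{-\lambda x_u}$ and $d_v$ is nonincreasing, $\E[d_v(R)]\leq f(\lambda)$. Using \eqref{eq-mn} and $\lambda>\ln\Delta+2$, we get $\E[D(R)]\leq mne^{-\lambda}\leq2e^{-2}\tau\leq\tau/3$.
\end{proof}

\begin{lemma}\label{lem-bad}
For any fixed set $Z\subseteq V$,
$$
\E|B\cap(R\cup Z)|\leq\frac94\Big(\tau+\frac{|Z|}{\lambda}\Big).
$$
\end{lemma}
\begin{proof}
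We first show that $\Pr[v\in B]\leq9/(4\lambda)$ for every node $v$. Let $j$ be the number of neighbors $u$ of $v$ with $x_u\geq1/3$. These neighbors always have $y_u=1$, so we may assume $j<k$. Let $Y$ be the sum of $y_u$ over the remaining neighbors, and let $\mu=\E[Y]$. Since $x(N_G(v))\geq k$, we have $\mu\geq3(k-j)\geq3$. The terms of $Y$ are independent, and each is either constant or takes the values $0$ and $3/\lambda$. Hence $\mathrm{Var}[Y]\leq3\mu/\lambda$. If $v\in B$, then $Y<k-j\leq\mu/3$. By Chebyshev's inequality,
$$
\Pr[v\in B]\leq\frac{3\mu/\lambda}{(2\mu/3)^2}=\frac{27}{4\lambda\mu}\leq\frac{9}{4\lambda}.
$$
The event $v\in B$ depends only on the neighbors of $v$, so it is independent of the event $v\in R$. Therefore $\E|B\cap(R\cup Z)|\leq\frac{9}{4\lambda}(\E|R|+|Z|)$, and \eqref{eq-size} completes the proof.
\end{proof}

\subsubsection{Removing the Randomness}\label{derand}

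The two rounds of the algorithm use the functions
\begin{align*}
\Phi(R)&=|R|+D(R),\\
\Psi_Z(R)&=|R|+2D(R)+3y(V)+|B\cap(R\cup Z)|.
\end{align*}
For either function, an outcome $R$ whose value is at most the expectation can be found in deterministic polynomial time. Decide the nodes with $0<p_u<1$ one at a time, always making a choice that does not increase the conditional expectation.

These conditional expectations can be computed exactly. Each function is a sum of one term for each node $v$. The term for $v$ depends only on whether $v\in R$ and on how many neighbors $u$ of $v$ with $x_u<1/\lambda$ belong to $R$. This number is a sum of independent $0$--$1$ variables with rational means, so its distribution is obtained by dynamic programming.

\subsection{Putting the Pieces Together}

Algorithm \ref{algo1} combines the steps above, each of which takes time polynomial in $n$.

\begin{algorithm}[h!]
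\caption{}\label{algo1}
Input: Integers $k,m$ and a $k$-connected graph $G=(V,E)$ with $1\leq k\leq m\leq\Delta$.

Output: A $(k,m)$-CDS $C$.
\begin{algorithmic}[1]
\State Compute an optimal solution $x$ of the program \eqref{lp1}--\eqref{lp2}.
\State Find an outcome $R_0$ with $\Phi(R_0)\leq\E[\Phi]$ as in Section \ref{derand}.
\State Extend $R_0$ to a base $T_0$ by Lemma \ref{lem-repair}.
\State $Z\leftarrow\mathrm{Prune}(T_0,V)$.
\State Find an outcome $R$ with $\Psi_Z(R)\leq\E[\Psi_Z]$ as in Section \ref{derand}.
\State Extend $R$ to a base $T$ by Lemma \ref{lem-repair}.
\State Output $C\leftarrow\mathrm{Prune}(T,Z)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm-main}
Given positive integers $k\leq m$ and a $k$-connected graph $G$, a $(k,m)$-CDS of size at most $(\ln\Delta+25)\cdot opt$ can be found deterministically in time polynomial in the size of the input.
\end{theorem}
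\begin{proof}
If $m>\Delta$, output $V$. Otherwise run Algorithm \ref{algo1}. By \eqref{eq-size} and Lemmas \ref{lem-repair} and \ref{lem-def}, $|T_0|\leq\Phi(R_0)\leq(\lambda+\frac13)\tau$. Corollary \ref{cor-four} then gives
\begin{equation}\label{eq-Z}
|Z|\leq4\Big(\lambda+\frac13\Big)\tau.
\end{equation}

Let $y$ and $B$ be attached to the set $R$ found in line 5, and apply Lemma \ref{lem-key} to $H=G[C]$ and $S=C\setminus T$. The weights are zero outside $R\subseteq T$, so $y(T)=y(V)$ and $y(N_H(v))=y(N_G(v))$ for all $v\in C$. Since $C\subseteq R\cup Z\cup(T\setminus R)$ and $|T\setminus R|\leq D(R)$, we have
$$
b=|B\cap C|\leq|B\cap(R\cup Z)|+D(R).
$$
Hence
$$
|C|=|T|+|S|\leq|R|+D(R)+3y(V)+b\leq\Psi_Z(R)\leq\E[\Psi_Z].
$$
By \eqref{eq-size}, \eqref{eq-Z}, and Lemmas \ref{lem-def} and \ref{lem-bad},
$$
\E[\Psi_Z]\leq\Big(\lambda+\frac23+9+\frac94+9+\frac3\lambda\Big)\tau\leq(\lambda+22)\tau,
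$$
where the last step uses $\lambda\geq3$. Finally, $\lambda\leq\ln\Delta+3$ and $\tau\leq opt$.
\end{proof}

\subsection{Unit Disk Graphs}

In a {\em unit disk graph} the nodes are given as points of the plane, and two nodes are adjacent when their distance is at most $1$. Here a nearly minimum base can be found by the shifting technique of Hochbaum and Maass \cite{Hochbaum}.

\begin{theorem}\label{thm-udg}
For fixed $k\leq m$ and $\varepsilon>0$, the minimum $(k,m)$-CDS problem in unit disk graphs has a polynomial time $(4+\varepsilon)$-approximation algorithm.
\end{theorem}
\begin{proof}
Fix an integer $L\geq\max\{3,72/\varepsilon\}$. For $a\in\{0,\ldots,L-1\}$, partition the plane into half-open $L\times L$ cells, one of which has a corner at $(a,a)$. For each cell $Q$ containing a node, let $T_Q\subseteq V$ be a smallest set with $d_v(T_Q)=0$ for all nodes $v$ in $Q$.

To bound $|T_Q|$, divide $Q$ into $4L^2$ squares of side $1/2$. The nodes in a square form a clique. From a square with more than $m$ nodes, take $m+1$ of them. From any other square, take all of its nodes together with $k$ neighbors of each. This makes all deficiencies in $Q$ zero. So $|T_Q|\leq4L^2m(k+1)$, and $T_Q$ can be found by enumeration. The union of the sets $T_Q$ is a base.

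Let $C^*$ be an optimal solution, and let $Q^+$ be the closed square obtained by extending $Q$ by $1$ on every side. All deficiencies in $Q$ are zero for $C^*\cap Q^+$, so $|T_Q|\leq|C^*\cap Q^+|$. A point lies in at most four of the squares $Q^+$, and it lies in more than one for at most six values of $a$. Averaging over $a$ shows that the smallest of the $L$ bases has at most $(1+18/L)\,opt$ nodes. Now apply Corollary \ref{cor-four}.
\end{proof}

\section{Limits of Approximation}\label{hard}

\subsection{When $m\geq k$}

Dinur and Steurer \cite{DinurSteurer} proved that for every $\varepsilon>0$ it is NP-hard to approximate set cover within $(1-\varepsilon)\ln N$, where $N$ is the size of the instance. The usual reduction to domination carries this over to every pair $m\geq k$.

\begin{theorem}\label{thm-lb1}
Fix $m\geq k\geq1$ and $0<\varepsilon<1$. Unless $P=NP$, no polynomial time algorithm for minimum $(k,m)$-CDS has ratio $(1-\varepsilon)\ln\Delta+O(1)$.
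\end{theorem}
\begin{proof}
Take a set cover instance of size $N$ and optimum $\nu\geq1$. Start with a clique $K$ on $m$ nodes. Add a node for each set and join it to all of $K$. Add a node for each element and join it to $m-1$ nodes of $K$ and to the sets containing it. Then $\Delta\leq N+m$.

Any cover together with $K$ is a $(k,m)$-CDS, so $opt\leq\nu+m$. Conversely, for any $(k,m)$-CDS $C$, each element either belongs to $C$ or lies in a set belonging to $C$. So $C$ yields a cover of size at most $|C|$. The assumed algorithm would thus find a cover of size at most $((1-\varepsilon)\ln(N+m)+O(1))(\nu+m)$. This is at most $(1-\varepsilon/2)\nu\ln N$ once $\nu$, and hence $N$, exceeds a constant. Instances with smaller $\nu$ are solved by enumeration.
\end{proof}

\subsection{When $m\leq k-3$}

The {\em minimum monotone satisfying assignment} problem (MMSA) asks to satisfy a formula built from AND and OR by setting as few variables as possible to true. Dinur and Safra \cite{DinurSafra} proved that for every $\varepsilon>0$ it is NP-hard to approximate MMSA within $2^{(\log N)^{1-\varepsilon}}$, where $N$ is the size of the formula. Our reduction exploits the requirement of minimum degree $k$. That such a requirement can rule out constant ratios was shown by Amini {\it et al.} \cite{Amini} for the smallest subgraph of minimum degree at least three.

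\begin{theorem}\label{thm-lb2}
Fix $k,m$ with $1\leq m\leq k-3$, and fix $0<\varepsilon<1$. It is NP-hard to approximate minimum $(k,m)$-CDS within $2^{(\log n)^{1-\varepsilon}}$, even in $k$-connected graphs.
\end{theorem}
\begin{proof}
Write the formula as a binary tree with root $\rho$ and $N$ nodes, called {\em formula nodes}. Its leaves are the occurrences of variables. Let $\nu\geq1$ be the MMSA optimum.

{\em Construction.} We discard the tree edges and link the formula nodes by {\em wires}. A wire has one formula node as its {\em tail} and at most two as its {\em heads}.
\begin{itemize}
\item An AND node is the tail of one wire, whose heads are its two children.
\item An OR node is the tail of two wires, each having one of its children as the only head.
\item The leaves of each variable are put in some order. Each leaf but the last is the tail of a wire whose head is the next leaf. The last leaf is the tail of the {\em long wire} of the variable, which has no head.
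\end{itemize}
Every formula node is a head of at most two wires. A wire is a path of $k+2$ new nodes, except that a long wire has $L$ nodes, with $L$ specified below. The first $k$ nodes of a wire are joined to its tail. Each head is joined to one of the last two nodes, different heads to different nodes. In the resulting graph $F$, wire nodes have degree at most $3$ and formula nodes have degree at most $2k+2$.

Color $F$ greedily with $q=(2k+2)^2+1$ colors so that nodes at distance $1$ or $2$ get different colors. Add a clique $K$ of $qk$ nodes, divided into one group of $k$ nodes for each color. Join each wire node $u$ to $k-\deg_F(u)$ nodes in the group of its color. Join each formula node other than $\rho$ to $k-3$ nodes in the group of its color. Call this graph $G$. Wire nodes have degree exactly $k$ in $G$, and every node of $F$ except $\rho$ has at least $k-3\geq m$ neighbors in $K$. Let $L$ be the number of nodes of $G$ outside the long wires. Then $k+2\leq L=O(N)$ and $n=O(N^2)$.

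{\em A sufficient condition.} We claim that $C$ is a $(k,m)$-CDS whenever $K\cup\{\rho\}\subseteq C$ and $G[C]$ has minimum degree at least $k$. Domination is provided by $K$. For connectivity, let $X\subseteq C$ with $|X|<k$, and let $u\in C\setminus(K\cup X)$. Take $k$ edges $uv$ of $G[C]$, and extend each one with $v\notin K\cup\{\rho\}$ by an edge from $v$ to $K$. The node $u$ and its neighbors in $F$ have distinct colors, so these $k$ paths meet only in $u$. One of them avoids $X$. Thus in $G[C]-X$, the node $u$ is connected to the clique $K\setminus X$ or to $\rho$. If $u=\rho$, all the paths end in $K$. So $G[C]-X$ is connected, and the claim holds. Taking $C=V(G)$ shows that $G$ is $k$-connected.

{\em From an assignment to a $(k,m)$-CDS.} Given an optimal assignment, let $C$ consist of $K$, the formula nodes that evaluate to true, and the wires whose tail and heads all evaluate to true. Every true formula node is the tail of a chosen wire, and all neighbors of a chosen wire node are in $C$. So the claim applies, and $opt\leq L+\nu L\leq2\nu L$.

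{\em From a $(k,m)$-CDS to an assignment.} Let $C$ be any $(k,m)$-CDS. A wire node in $C$ has all of its $k$ neighbors in $C$. Hence, if $C$ meets a wire, it contains the whole wire with its tail and heads. All neighbors of $\rho$ are wire nodes, and $\rho$ either belongs to $C$ or has a neighbor in $C$. So $\rho\in C$.

A formula node has at most $(k-3)+2<k$ neighbors outside the wires of which it is the tail. So if it is in $C$, one of those wires is in $C$. Set a variable to true exactly when its long wire is in $C$. If a leaf is in $C$, then so are all later leaves of its variable and the long wire, so the leaf is true. An AND node in $C$ has both children in $C$, and an OR node in $C$ has at least one. By induction, every formula node in $C$ is true, including $\rho$. This satisfying assignment has at most $|C|/L$ true variables.

A ratio $\beta$ for $(k,m)$-CDS therefore gives ratio $2\beta$ for MMSA. Since $n=O(N^2)$, we have $2\cdot2^{(\log n)^{1-\varepsilon}}\leq2^{(\log N)^{1-\varepsilon/2}}$ for large $N$, and the theorem follows.
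\end{proof}

\section{Conclusion}\label{con}

For all $m\geq k$, the minimum $(k,m)$-CDS problem can be approximated within $\ln\Delta+25$, and the leading term is optimal unless $P=NP$. The reason is that once domination and minimum degree are secured, the number of nodes needed for $k$-connectivity is controlled by a fractional domination bound that has no factor depending on $k$. We have not optimized the additive constant, and for small $k$ and $\Delta$ the earlier bounds can be numerically smaller.

Three questions remain. First, our algorithm and the hardness result for $m\leq k-3$ leave open the cases $m=k-1$ and $m=k-2$. Second, Lemma \ref{lem-key} counts nodes and says nothing about their weights, so we do not know whether the weighted problem has ratio $O(\ln n)$ independently of $k$. Third, the best constant in that lemma lies between $2$ and $3$, and any improvement would also improve the ratio for unit disk graphs.

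\end{document}
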